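\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tU}{\widetilde U}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\tp}{\widetilde p}
\newcommand{\tr}{\widetilde r}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\tj}{\widetilde\jmath}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
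\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\title[Chapman--Jouguet detonations for the reactive NS equations]
{Large-time behavior of Chapman--Jouguet detonation waves for the reactive Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 1D reactive Navier--Stokes equations for an ideal gas, and the flow in which two detonations leave a region of burnt gas. We prove that this flow is asymptotically stable under small $H^1$ perturbations, up to a dynamical shift of each front. Each detonation is either overdriven, or a Chapman--Jouguet wave with a Taylor rarefaction attached to its sonic end. In the second case, which includes the tube with a closed end, the speed of the fronts tends to the Chapman--Jouguet speed. We assume that the heat release is small, that the reaction zone is long compared with the shock layer, and that the activation energy is small compared with the inverse of the amplitude. To our knowledge, this is the first nonlinear stability result for Chapman--Jouguet detonations of the reactive Navier--Stokes equations.
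\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting gas with a one-step exothermic reaction is described, in one dimension and in Lagrangian mass coordinates, by
\begin{equation}\label{NS}
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\mu\frac{u_x}{v}\Big)_x,\\
&c_v\theta_t+pu_x=\Big(\kappa\frac{\theta_x}{v}\Big)_x+\mu\frac{u_x^2}{v}+qr,\\
&z_t=-r,\qquad r=k\varphi(\theta)z,\qquad x\in\R .
\end{aligned}
\end{equation}
The unknowns are $U=(v,u,\theta)$, which collects the specific volume, velocity and temperature, and the fraction $z\in[0,1]$ of unburnt gas. We take $p=\theta/v$ and $c_v=1/(\gamma-1)$ with $\gamma>1$. The viscosity $\mu$, the conductivity $\kappa$, the heat release $q$ and the rate $k$ are positive constants. The gas is unburnt in the far field:
\begin{equation}\label{far}
\lim_{x\to\pm\infty}(v,u,\theta,z)=(1,\mp u_p,1,1).
\end{equation}
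For symmetric data, this is the problem of a piston of speed $u_p$, seen from the piston. The case $u_p=0$ is a tube with a closed end. Put
\[
\Gamma=\frac{\gamma+1}{2},\qquad \beta=\frac{\gamma-1}{\sqrt\gamma},\qquad
\delta=\sqrt{\frac{(\gamma-1)q}{\Gamma}} .
\]
The reaction follows the Arrhenius law with activation energy $E_a\ge0$ and an ignition cutoff:
\begin{equation}\label{rate}
\varphi(\theta)=\Phi\Big(\frac{\theta-1}{\beta\delta}\Big)e^{E_a(1-1/\theta)} .
\end{equation}
Here $\Phi:\R\to[0,1]$ is smooth, $\Phi=0$ on $(-\infty,\iota_1]$ and $\Phi=1$ on $[\iota_2,\infty)$, where $0<\iota_1<\iota_2<1$. The temperature behind the Chapman--Jouguet wave defined below is $1+\beta\delta+O(\delta^2)$. So \eqref{rate} places the ignition temperature between this value and the ambient one.

The expected large-time behavior comes from the theory of Chapman \cite{Ch}, Jouguet \cite{Jo} and Taylor \cite{Ta}, which neglects the width of the fronts (see \cite{CF,FD}). Consider a front of speed $\sigma$ that moves into unburnt gas in the state $(1,0,1)$. For the detonations in question, the Rankine--Hugoniot conditions are solved in terms of a parameter $d\ge1$: the speed $\sigma>0$ and the burnt state $U_b$ are given by
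\begin{equation}\label{RH}
\sigma-\frac\gamma\sigma=2\Gamma d\delta,\qquad
u_b=\delta\big(d+\sqrt{d^2-1}\big),\qquad v_b=1-\frac{u_b}{\sigma},\qquad
\theta_b=v_b(1+\sigma u_b).
\end{equation}
The wave is \emph{overdriven} if $d>1$. If $d=1$, it is the \emph{Chapman--Jouguet (CJ)} wave, and it is sonic: the sound speed $\lambda(U)=\sqrt{\gamma\theta}/v$ satisfies $\lambda(U_b)=\sigma$. The piston selects the wave by the following rule.
\begin{itemize}
\item If $u_p\ge\delta$, then $d$ is determined by $u_b=u_p$. We put $U_c=U_b$ and $R\equiv U_b$.
\item If $u_p<\delta$, then $d=1$. A centered 3-rarefaction $R(x/t)$ of the Euler equations, the \emph{Taylor wave}, joins a state $U_c=(v_c,u_p,\theta_c)$ to $U_b$. Its head moves with the speed $\sigma$ of the front.
\end{itemize}
At the viscous level, the front becomes a traveling wave $(U^D,z^D)(x-\sigma t)$ of \eqref{NS} with
\begin{equation}\label{ends}
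(U^D,z^D)(-\infty)=(U_b,0),\qquad (U^D,z^D)(+\infty)=(1,0,1,1).
\end{equation}
We use the one constructed in Lemma \ref{lem:profile}. Given shifts $X_\pm(t)$, let $\xi_\pm=\pm x-\sigma t-X_\pm(t)$ and $\cP=\operatorname{diag}(1,-1,1)$. The composite wave is
\begin{equation}\label{comp}
\begin{aligned}
\overline U^{X}(t,x)=(v_c,0,\theta_c)&+\big[U^D(\xi_+)-U_b+R(x/t)-U_c\big]\\
&+\cP\big[U^D(\xi_-)-U_b+R(-x/t)-U_c\big].
\end{aligned}
\end{equation}
Our goal is to show that \eqref{comp} attracts all nearby solutions of \eqref{NS}--\eqref{far}.

Detonation profiles of the reactive Navier--Stokes equations were constructed by Gardner \cite{Ga}, Wagner \cite{Wa} and Gasser--Szmolyan \cite{GS}. The stability theory for this system concerns a single overdriven wave. Tan and Tesei \cite{TT} treated small heat release by the anti-derivative method. Lyng and Zumbrun \cite{LZ} developed the Evans function theory, and Zumbrun \cite{Zu} analyzed the spectrum in the limit of small viscosity. Texier and Zumbrun \cite{TZ} proved that spectral stability implies nonlinear stability for integrable perturbations. These works need a burnt state that is not sonic, so they exclude the CJ wave and hence every $u_p\le\delta$. The results on CJ waves that we know of concern the scalar models of Majda \cite{Ma} and Rosales--Majda \cite{RM}; see Levy \cite{Le} and Li \cite{Li}. For overdriven waves of such models, see also \cite{LY,LRTZ}.

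For inert gases, composite waves are accessible through the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV1,KV2}. Han, Kang and Kim \cite{HKK} used it for two shocks of the barotropic equations, and Kang, Vasseur and Wang for patterns that contain rarefactions \cite{KVW1} and contact waves \cite{KVW2}. General viscous systems are considered in \cite{KMV}. Closest to our situation is the work of Huang, Wang and Zhang \cite{HWZ} on a degenerate shock with an attached rarefaction in non-convex viscoelasticity; see also \cite{EHK}. A detonation brings two further difficulties. Its profile is not monotone, and the heat source is tied to the point of ignition, which cannot be shifted at will.

To state the result, we divide the line into a core and two outer regions:
\[
x_c(t)=\sigma t-\sqrt t,\qquad \Omega_0(t)=\{|x|<x_c(t)\},\qquad \Omega_\pm(t)=\{\pm x\ge x_c(t)\}.
\]

\begin{theorem}\label{thm}
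Given $\gamma,\mu,\kappa,\Phi$ and $N\ge1$, there is $\delta_0>0$ such that, whenever
\begin{equation}\label{small}
\delta+\frac k\delta+E_a\delta\le\delta_0,\qquad |u_p|\le N\delta,
\end{equation}
there are positive constants $\e_0,T_0,C_*$ with the following property.

Let $t_0\ge T_0$. Prescribe at time $t_0$ data $(U_0,z_0)$ with $0\le z_0\le1$, $z_0-1\in H^1(\R)$ and
\[
\e^2:=\|U_0-\overline U^{0}(t_0)\|_{H^1}^2
+\sum_\pm\int_{\Omega_\pm(t_0)}\frac{|z_0-z^D(\pm x-\sigma t_0)|^2}{z^D(\pm x-\sigma t_0)}\,dx
+\int_{\Omega_0(t_0)}z_0\,dx\le\e_0^2,
\]
where $\overline U^0$ is \eqref{comp} with $X_\pm=0$. Then \eqref{NS} has a unique global solution in the class of Proposition \ref{prop:local}, and there are $C^1$ shifts $X_\pm$ with $X_\pm(t_0)=0$ such that
\begin{equation}\label{stab}
\sup_{t\ge t_0}\Big(\|U-\overline U^X\|_{H^1}^2+\int_{\Omega_0(t)}z\,dx\Big)
+\sum_\pm\int_{t_0}^\infty|\dot X_\pm|^2dt\le C_*\big(\e^2+t_0^{-1/4}\big).
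\end{equation}
Moreover,
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in\R}|U-\overline U^X|=0,\qquad
\lim_{t\to\infty}\sup_{x\in\Omega_\pm(t)}|z-z^D(\xi_\pm)|=0,
\end{equation}
and
\begin{equation}\label{speed}
\lim_{t\to\infty}\dot X_\pm(t)=0,\qquad \lim_{t\to\infty}\frac{X_\pm(t)}{\sqrt t}=0 .
\end{equation}
\end{theorem}

\begin{remark}
1. By \eqref{speed}, both fronts approach the CJ speed for every $u_p\in[-N\delta,\delta]$. If $v_0,\theta_0,z_0$ are even and $u_0$ is odd, uniqueness preserves this symmetry. The theorem then applies to the half-line with the boundary conditions $u=\theta_x=0$, and in particular to the closed tube.

2. For large $t_0$, the data $U_0=\overline U^0(t_0)$, $z_0=z^D(|x|-\sigma t_0)$ are admissible. So are suitable data that equal \eqref{far} outside a compact set. No symmetry or zero-mass condition is imposed, and $U_0-\overline U^0(t_0)$ need not be integrable. The core may be too cold to react, so the small amount of fuel left in it need not disappear.

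3. The shock layer has width of order $1/\delta$ and the reaction zone has width of order $1/k$. Thus \eqref{small} says that the reaction zone is the longer one. Some bound on $E_a\delta$ is to be expected, since computations for the weakly nonlinear model show pulsating instabilities at large scaled activation energy \cite{FKR}.

4. The theorem concerns weak waves and data near an established pattern. It does not describe the initiation of a detonation. The constants $\e_0,T_0,C_*$ depend on $\delta,k,E_a,u_p$.
\end{remark}

Section \ref{sec:2} explains the method and collects the properties of the waves. In Section \ref{sec:3} we deduce Theorem \ref{thm} from an a priori estimate. Its $L^2$ part is proved in Section \ref{sec:4}, and the derivatives are estimated in Section \ref{sec:5}. Two lemmas on the waves are proved in the appendices.

\section{Main ideas of the proof and useful lemmas}\label{sec:2}

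Throughout, $C$, $c$ and the constants in $O(\cdot)$ depend only on $\gamma,\mu,\kappa,\Phi,N$. Constants $C_*$ may also depend on $\delta,k,E_a,u_p$, but not on $t_0$ or on the length of the time interval. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and
\[
\alpha=\frac{\Gamma}{\mu+\kappa\beta^2},\qquad K=\frac{k}{\sigma\alpha\delta},\qquad E=\beta E_a\delta,\qquad
\mathbf r=\Big(-\frac1{\sqrt\gamma},1,\beta\Big).
\]
By \eqref{small}, $K+E\le C\delta_0$, $d\in[1,N]$ and $\sigma=\sqrt\gamma+O(\delta)$.

\subsection{Main ideas and the method of $a$-contraction with shifts}
The method estimates a weighted relative entropy between the solution and a shifted wave. A monotone weight damps the perturbation in all directions but that of the wave, which is $\mathbf r$ here. In that direction, compression produces a term of bad sign. The diffusion controls its oscillating part by the following inequality, and the shift controls its mean.

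\begin{lemma}[{\cite[Lemma 2.9]{KV2}}]\label{lem:poin}
If $f:[0,1]\to\R$ and $\int_0^1y(1-y)|f'|^2dy<\infty$, then
\[
\Var f:=\int_0^1\Big|f-\int_0^1f\,dy\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy .
\]
\end{lemma}

With two fronts, the diffusion has to serve both. We take from \cite{HKK} the key idea of dividing it by cutoff functions whose slopes are $O(1/t)$, and of giving each front its own shift and weight. The form of the relative entropy, and the use of Lemma \ref{lem:poin} for velocity and temperature together, follow \cite{KVW2}. Three further observations adapt this to detonations.

First, the velocity profile has derivative close to $n_r-n_s$, where $n_s\ge0$ belongs to the shock and $n_r\ge0$ to the expansion in the reaction zone. The shift must move both parts, so it controls only $\int(n_r-n_s)w_2$, where $w_2$ is the velocity perturbation. However, the expansion contributes the good term $-\int n_rw_2^2$, and the mass of $n_r$ is at most about half that of $n_s$. Together these facts control the mean of $w_2$ on the shock (Lemma \ref{lem:coercive}). For shifts of non-monotone profiles in the scalar KdV--Burgers equation, see \cite{BBHY}.

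Second, the heat source is bounded pointwise by the density of the good terms, even in the sonic tail. We can therefore measure the fuel perturbation with the weight $1/z^D$.

Third, the energy estimate itself gives $|X_\pm|\le\sqrt t/2$. So the Taylor wave need not be shifted: it is enough to end its smooth version at the distance $\sqrt t$ behind the unshifted front.

\subsection{Viscous detonation waves}
We use the variable $s=\alpha\delta\xi$ along the profile.

\begin{lemma}\label{lem:profile}
There are a constant $L\ge1$, depending only on $\Phi,N$, and a number $\eta=\eta(\delta_0)$ that tends to $0$ with $\delta_0$, such that the following holds for small $\delta_0$. Under \eqref{small}, the system \eqref{NS} has a traveling wave with \eqref{ends}, where $z^D\in(0,1]$ is nondecreasing and $|U^D-(1,0,1)|\le C\delta$. There are nonnegative functions $n_s,n_r,e$ of $\xi$, with sum $m=n_s+n_r+e$, such that:
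\begin{enumerate}
\item[(a)] $n_s=\alpha d^2\delta^2\sech^2(ds)$, $m\le C\delta^2$, and
\[
\int n_s\,d\xi=2d\delta,\qquad \int n_r\,d\xi\le\frac35(2d\delta),\qquad \int(1+|s|)e\,d\xi\le\eta\delta .
\]
\item[(b)] $|(u^D)'-(n_r-n_s)|\le e$ and $|(U^D)'-(u^D)'\mathbf r|+|(U^D)''|\le C\delta m$.
\item[(c)] For $s\ge L$, we have $z^D=1$ and $\frac{\theta^D-1}{\beta\delta}\le\frac{\iota_1}2+C\delta$. For $s\le-L$, we have $\frac{\theta^D-1}{\beta\delta}\ge1-C\delta$. For $|s|\le L$, we have $z^D\ge\frac12$ and $m\ge c\delta^2$. Finally,
\begin{equation}\label{source}
\delta^2Kz^D\le Cm\qquad\text{for } s\le L .
\end{equation}
\item[(d)] For $\xi\le0$,
\[
|U^D-U_b|\le\frac{C_*}{1+|\xi|},\qquad m\le\frac{C_*}{(1+|\xi|)^2},\qquad z^D\le C_*e^{-k|\xi|/(2\sigma)} .
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:A}. We write $r^D=k\varphi(\theta^D)z^D=\sigma(z^D)'$, $m_\pm=m(\xi_\pm)$ and $s_\pm=\alpha\delta\xi_\pm$.

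\subsection{Approximate Taylor waves}
Suppose $u_p<\delta$. Parametrize the 3-rarefaction curve through $U_b$ as $U^R(\omega)$, with $\lambda(U^R)=\sigma+\omega$. Then $U_c=U^R(-\omega_0)$ for some $0<\omega_0\le C\delta$, and
\begin{equation}\label{curve}
\frac{dU^R}{d\omega}=\frac{du^R}{d\omega}\Big(-\frac1\lambda,\,1,\,\frac{(\gamma-1)p}{\lambda}\Big),\qquad \frac{du^R}{d\omega}>0 .
\end{equation}
Fix smooth nondecreasing functions $\Sigma_1,\Sigma_2$ as follows: $\Sigma_1(\varsigma)=0$ for $\varsigma\le1$ and $\Sigma_1(\varsigma)=\varsigma$ for $\varsigma\ge2$; $\Sigma_2$ is convex, $\Sigma_2(\varsigma)=0$ for $\varsigma\le-1$ and $\Sigma_2(\varsigma)=\varsigma$ for $\varsigma\ge1$. For $\omega_0\sqrt t\ge3$ define
\begin{equation}\label{fan}
\omega(t,x)=-\frac{\Sigma_1(\varsigma)-\Sigma_2(\varsigma-\omega_0\sqrt t)}{\sqrt t},\qquad
\varsigma=\frac{\sigma t-x}{\sqrt t},\qquad \widetilde R=U^R(\omega).
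\end{equation}
If $u_p\ge\delta$, put $\omega=0$ and $\widetilde R=U_b$. Let $\tU=\tU^X=(\tv,\tu,\tth)$ be \eqref{comp} with $R(\pm x/t)$ replaced by $\widetilde R(t,\pm x)$.

Write $\pi=\mu u_x/v$ and $j=\kappa\theta_x/v$, and let $\tp,\tpi,\tj$ be the corresponding quantities for $\tU$. Put $\tr=r^D(\xi_\pm)$ on $\Omega_\pm$ and $\tr=0$ on $\Omega_0$. We define the error $g=(g_1,g_2,g_3)$ by
\begin{equation}\label{ansatz}
\tv_t-\tu_x=g_1,\qquad \tu_t+\tp_x-\tpi_x=g_2,\qquad
c_v\tth_t+\tp\tu_x-\tj_x-\tpi\tu_x-q\tr=g_3 .
\end{equation}

\begin{lemma}\label{lem:inter}
Let $T_0$ be large, $t\ge T_0$ and $|X_\pm(t)|\le\sqrt t/2$. Put $\cA=\operatorname{diag}(1,1,c_v)$. Then
\begin{equation}\label{g}
g=f-\dot X_+\cA(U^D)'(\xi_+)-\dot X_-\cA\cP(U^D)'(\xi_-),
\end{equation}
where
\begin{equation}\label{f}
\|f\|_{L^1}\le C_*\frac{\log t}{t},\qquad \|f\|+\|\partial_xf_1\|\le\frac{C_*}{t}.
\end{equation}
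We have $\omega_x\ge0$, and $\rho:=\omega_t+(\sigma+\omega)\omega_x$ satisfies $\|\rho\|_{L^1}\le C_*/t$. Furthermore,
\begin{gather}
|\tU_x|+|\tU_{xx}|\le C(m_++m_-)+C_*/t,\qquad
|\tth-\theta^D(\xi_\pm)|\le C_*/t\le\delta^2\ \text{ on }\Omega_\pm,\label{der}\\
\|m_\pm\|_{L^\infty(\pm x\le\sigma t/2)}\le C_*t^{-2},\qquad
\|m_\pm\|_{L^2(\pm x\le\sigma t/2)}\le C_*t^{-3/2},\label{sep}\\
\|\tU^X-\overline U^X\|_{H^1}^2\le C_*t^{-1/2}.\label{close}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{app:B}.

\section{Proof of Theorem \ref{thm}}\label{sec:3}

\subsection{Local existence}
The last equation of \eqref{NS} gives $z=z_0\exp(-k\int_{t_0}^t\varphi(\theta)\,dt')$. So $0\le z\le1$, and the heat source is a Lipschitz functional of $\theta$ that vanishes where $\theta$ has stayed close to $1$. The classical iteration for the Navier--Stokes--Fourier system (see \cite{KS,Chen}) therefore gives the following.

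\begin{proposition}\label{prop:local}
Suppose that $U_0-\tU^0(t_0)\in H^1$, $\inf v_0>0$, $\inf\theta_0>0$, $z_0-1\in H^1$ and $0\le z_0\le1$. Then, for some $T>t_0$, the system \eqref{NS} has a unique solution with $v,\theta>0$ and
\[
U-U_0,\ z-1\in C([t_0,T];H^1),\qquad u_{xx},\theta_{xx}\in L^2(t_0,T;L^2).
\]
It can be continued as long as $\|U-U_0\|_{H^1}$, $\sup 1/v$ and $\sup1/\theta$ remain bounded.
\end{proposition}

\subsection{Construction of shifts}
Let $W=(w_1,w_2,w_3)=U-\tU^X$. Following \cite{HKK}, we localize it with
\[
\chi_\pm(t,x)=\min\Big\{1,\max\Big\{0,\pm\frac{2x}{\sigma t}\Big\}\Big\},\qquad
W^+=\chi_+W,\qquad W^-=\chi_-\cP W .
\]
The cutoffs satisfy $\chi_+^2+\chi_-^2\le1$, $|\partial_x\chi_\pm|\le C/t$, and $\chi_\pm=1$ on $\Omega_\pm$. With $M=3\Gamma$, the shifts solve
\begin{equation}\label{shift}
\dot X_\pm=-\frac M\delta Y^0_\pm,\qquad Y^0_\pm=\int_\R(n_r-n_s)(\xi_\pm)\,W_2^\pm\,dx,\qquad X_\pm(t_0)=0 .
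\end{equation}
Take $\xi_\pm$ as the variable of integration. Since $n_r-n_s\in L^1\cap L^2$, $u$ is bounded, $u_x\in C([t_0,T];L^2)$, and $\tU^X$ is Lipschitz in $(x,X)$, the right-hand side is bounded, continuous in $t$ and Lipschitz in $(X_+,X_-)$. Hence \eqref{shift} has a unique $C^1$ solution as long as $U$ exists. By Lemma \ref{lem:profile}(a),
\begin{equation}\label{Xbound}
|\dot X_\pm|\le C\|W\|_{L^\infty}.
\end{equation}

\subsection{Main proposition for a priori estimates}
On $\Omega_\pm$ put $\zeta_\pm=z-z^D(\xi_\pm)$. The good terms are
\begin{gather*}
\cD[W]=\int_\R\big(\mu w_{2x}^2+\kappa w_{3x}^2\big)dx,\qquad
\cG_\pm=\int_\R m_\pm|W^\pm|^2dx,\qquad
\cZ_\pm=\delta^3k\int_{\Omega_\pm\cap\{s_\pm\le L\}}\frac{\zeta_\pm^2}{z^D(\xi_\pm)}\,dx,\\
\cS=\cD[W]+\sum_\pm\big(\cG_\pm+|\dot X_\pm|^2+\cZ_\pm\big)+\int_{\Omega_0}r\,dx .
\end{gather*}

\begin{proposition}\label{prop:main}
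Let $\delta_0$ be small, assume \eqref{small}, and let $t_0\ge T_0$ with $T_0$ large. Suppose that on $[t_0,T]$
\begin{equation}\label{boot}
\|W\|_{H^1}\le\delta^2,\qquad |X_\pm|\le\sqrt t/2 .
\end{equation}
Then
\begin{equation}\label{apriori}
\begin{aligned}
\sup_{[t_0,T]}\Big(\|W\|_{H^1}^2+\int_{\Omega_0}z\,dx\Big)
+\int_{t_0}^T\big(\cS+\|W_x\|^2+\|(w_2,w_3)_{xx}\|^2+\|(w_2,w_3)_t\|^2\big)dt&\\
\le C_*\big(\e^2+t_0^{-1/4}\big).&
\end{aligned}
\end{equation}
\end{proposition}

\subsection{Global-in-time existence}
Choose $\e_0$ small and $T_0$ large, so that the right-hand side of \eqref{apriori} is at most $\delta^4/4\le1/16$. By \eqref{close}, we may also assume that \eqref{boot} holds strictly at $t_0$. As long as \eqref{boot} holds, Proposition \ref{prop:main} gives
\[
\|W\|_{H^1}\le\frac{\delta^2}2,\qquad
|X_\pm(t)|\le\sqrt t\,\Big(\int_{t_0}^t|\dot X_\pm|^2\Big)^{1/2}\le\frac{\sqrt t}4 .
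\]
So \eqref{boot} cannot fail at a first time. It keeps $v$ and $\theta$ in $[\frac12,2]$, and it bounds $\|U-U_0\|_{H^1}$ on bounded time intervals. By Proposition \ref{prop:local} the solution is global, and \eqref{apriori} holds with $T=\infty$. Together with \eqref{close}, this proves \eqref{stab}.

\subsection{Time-asymptotic behavior}
The function $\|W_x\|^2$ is integrable in time. Since $w_{1t}=w_{2x}-g_1$,
\[
\frac12\frac{d}{dt}\|W_x\|^2=\int_\R\big(w_{1x}(w_{2xx}-g_{1x})-w_{2xx}w_{2t}-w_{3xx}w_{3t}\big)dx .
\]
This is integrable as well, by \eqref{g}, \eqref{f} and \eqref{apriori}. Hence $\|W_x\|\to0$, and $\|W\|_{L^\infty}^2\le2\|W\|\|W_x\|\to0$. With \eqref{close}, we obtain the first limit in \eqref{conv}. The first limit in \eqref{speed} follows from \eqref{Xbound}, and the second from $\dot X_\pm\in L^2(t_0,\infty)$.

It remains to consider the fuel. By \eqref{zeta} and \eqref{h} below, in $\Omega_+$ we have
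\[
\partial_t|\zeta_+|\le-k\varphi(\theta)|\zeta_+|+\epsilon(t)\one_{\{s_+\le L\}},\qquad \epsilon(t)\to0 .
\]
Fix a large $x$. Then $s_+$ decreases in $t$ at a rate at least $c\delta$, and it reaches $L$ at a time $t_x$ that tends to infinity with $x$. The point stays in $\{|s_+|\le L\}$ for a time at most $C_*$. Afterwards $\varphi(\theta)\ge\frac12$, as long as $x\in\Omega_+$. Therefore
\[
|\zeta_+(t,x)|\le|z_0(x)-1|+C_*\sup_{t'\ge t_x}\epsilon(t')\qquad\text{for }x\in\Omega_+(t).
\]
The right-hand side tends to $0$ as $x\to\infty$, and $x_c(t)\to\infty$. The region $\Omega_-$ is treated in the same way. Thus Theorem \ref{thm} follows from Proposition \ref{prop:main}.

\section{Estimates on weighted relative entropy with shifts}\label{sec:4}

We now assume \eqref{boot}. In particular $|W|\le\delta^2$, and $v,\theta,\tv,\tth$ are all $1+O(\delta)$. The symbol $\cR$ stands for any term with
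\[
|\cR|\le C_*\Big(\frac1{t^2}+\frac{\log t}{t}\|W\|_{L^\infty}\Big).
\]

\begin{lemma}\label{lem:L2}
There is a function $\cE(t)$ such that
\[
\|W\|^2+\int_{\Omega_0}z\,dx\le C_*\cE(t),\qquad \cE(t_0)\le C_*\big(\e^2+t_0^{-1/2}\big),\qquad
\frac{d\cE}{dt}+\frac{\cS}{C_*}\le\cR .
\]
\end{lemma}

\subsection{Construction of the weight function}
Let $\Lambda\ge1$ be a constant, to be fixed before $\delta_0$. We set
\[
a=1+\Lambda\int_{-\infty}^{\xi_+}m\,d\xi+\Lambda\int_{-\infty}^{\xi_-}m\,d\xi .
\]
Then $1\le a\le1+C\Lambda\delta\le2$, and
\begin{equation}\label{a}
a_x=\Lambda(m_+-m_-),\qquad a_t=-\Lambda\sum_\pm(\sigma+\dot X_\pm)m_\pm .
\end{equation}

\subsection{Relative entropy method}
With $\Psi(y)=y-1-\log y$, the relative entropy is
\[
H=\tth\,\Psi(v/\tv)+c_v\tth\,\Psi(\theta/\tth)+\frac{w_2^2}2
=\frac12\big(w_1^2+w_2^2+c_vw_3^2\big)+O(\delta)|W|^2 .
\]
Subtracting \eqref{ansatz} from \eqref{NS} gives
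\begin{equation}\label{pert}
\begin{aligned}
&w_{1t}=w_{2x}-g_1,\qquad w_{2t}+(p-\tp)_x=(\pi-\tpi)_x-g_2,\\
&c_vw_{3t}+pw_{2x}+(p-\tp)\tu_x=(j-\tj)_x+\pi u_x-\tpi\tu_x+q(r-\tr)-g_3 .
\end{aligned}
\end{equation}
Direct differentiation, with $\Psi(y)-(y-1)^2/y=-\Psi(1/y)$, yields
\begin{align*}
\big(\tth\Psi(v/\tv)\big)_t&=\tth_t\Psi(v/\tv)+\frac{\tth w_1}{v\tv}w_{1t}-\frac{\tth w_1^2}{v\tv^2}\tv_t,\\
\big(c_v\tth\Psi(\theta/\tth)\big)_t&=-c_v\tth_t\Psi(\tth/\theta)+c_v\frac{w_3}{\theta}w_{3t}.
\end{align*}
Insert \eqref{pert} and use $\frac{\tth w_1}{v\tv}-\frac{pw_3}{\theta}=\tp-p$. We obtain
\begin{equation}\label{id}
\begin{aligned}
&H_t+\Big[(p-\tp)w_2-w_2(\pi-\tpi)-\frac{w_3}\theta(j-\tj)\Big]_x\\
&\qquad=\cB(\tv_t,\tth_t,\tu_x)+\mathcal V
-\Big(\frac{\tth w_1}{v\tv}g_1+w_2g_2+\frac{w_3}{\theta}g_3\Big)+q\frac{w_3}{\theta}(r-\tr),
\end{aligned}
\end{equation}
where
\begin{align*}
\cB(A_1,A_2,A_3)&=-A_1\frac{\tth w_1^2}{v\tv^2}+A_2\big[\Psi(v/\tv)-c_v\Psi(\tth/\theta)\big]-A_3\frac{w_3}{\theta}(p-\tp),\\
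\mathcal V&=-w_{2x}(\pi-\tpi)-\Big(\frac{w_3}\theta\Big)_x(j-\tj)+\frac{w_3}\theta(\pi u_x-\tpi\tu_x).
\end{align*}

Two quadratic forms govern the leading terms:
\[
Q(W)=\Gamma w_1^2+\frac{w_3^2}2-w_1w_3,\qquad
Q^\perp(W)=\frac{\sqrt\gamma}2\Big[\Big(w_1+\frac{w_2}{\sqrt\gamma}\Big)^2+c_v(w_3-\beta w_2)^2\Big].
\]
The form $Q$ is positive definite in $(w_1,w_3)$, and $Q^\perp$ is comparable to $|W-w_2\mathbf r|^2$. Since $p-\tp=w_3-w_1+O(\delta)|W|$, Taylor expansion gives
\begin{gather}
-\sigma H+(p-\tp)w_2=-Q^\perp(W)+O(\delta)|W|^2,\label{flux}\\
\cB(1,1-\gamma,1)=-Q(W)+O(\delta)(w_1^2+w_3^2),\qquad |\cB(A)|\le C|A|(w_1^2+w_3^2).\label{B}
\end{gather}
Also $Q(\mathbf r)=\Gamma$ and $\mathbf r\cdot\cA\mathbf r=2$, so
\begin{equation}\label{dir}
Q(W)=\Gamma w_2^2+O\big(|W|\sqrt{Q^\perp}\big),\qquad
\mathbf r\cdot\cA W=2w_2+O\big(\sqrt{Q^\perp}\big).
\end{equation}

\subsection{Decompositions}
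Multiply \eqref{id} by $a$ and integrate. The function $\cB$ is linear, and so are \eqref{g} and \eqref{a} in the contributions of the individual waves. Therefore
\begin{equation}\label{dec}
\frac d{dt}\int_\R aH\,dx=\sum_\pm\big(\mathcal H_\pm+\dot X_\pm Y_\pm\big)+\mathcal T+\mathcal J+\mathcal F+\mathcal I,
\qquad \mathcal I=q\int_\R a\frac{w_3}\theta(r-\tr)\,dx .
\end{equation}
Here, with the profile evaluated at $\xi_+$,
\begin{align*}
\mathcal H_+&=\int_\R\Big[\Lambda m_+\big(-\sigma H+(p-\tp)w_2\big)+a\,\cB\big(-\sigma(v^D)',-\sigma(\theta^D)',(u^D)'\big)\Big]dx,\\
Y_+&=\int_\R\Big[a\Big(\frac{\tth w_1}{v\tv}(v^D)'+w_2(u^D)'+c_v\frac{w_3}\theta(\theta^D)'\Big)
-\Lambda m_+H-a\,\cB\big((v^D)',(\theta^D)',0\big)\Big]dx .
\end{align*}
The terms $\mathcal H_-$ and $Y_-$ have the same form with $\xi_-$ and $\cP W$ in place of $\xi_+$ and $W$. The term $\mathcal T$ is the contribution of the two Taylor waves to $\int a\cB$, the term $\mathcal F$ is the contribution of $f$, and
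\[
\mathcal J=\int_\R\Big[a\mathcal V-a_x\Big(w_2(\pi-\tpi)+\frac{w_3}\theta(j-\tj)\Big)\Big]dx .
\]
By \eqref{sep}, replacing $W$ by $W^+$ (or $\cP W$ by $W^-$) in a quadratic integral with weight $m_+$ (or $m_-$) costs $C_*t^{-2}$. In a linear integral it costs $C_*t^{-3/2}$. We use this without further comment.

\noindent$\bullet$ \textbf{(Estimate of $\mathcal F$ and $\mathcal T$):} By \eqref{f}, $|\mathcal F|\le C\|W\|_{L^\infty}\|f\|_{L^1}\le\cR$. By \eqref{curve}, the right Taylor wave contributes to $(\tv_t,\tth_t,\tu_x)$ the vector
\[
u^R_x\big(1,\,1-\gamma+O(\delta),\,1\big)+O(|\rho|),\qquad u^R_x\ge0 .
\]
The left one contributes its mirror image. By \eqref{B} and the positivity of $Q$, we get $\mathcal T\le C\|\rho\|_{L^1}\|W\|_{L^\infty}^2\le\cR$.

\noindent$\bullet$ \textbf{(Estimate of $\mathcal J$):} We have
\begin{gather*}
\pi-\tpi=\frac{\mu w_{2x}}v+O(|\tU_x||W|),\qquad j-\tj=\frac{\kappa w_{3x}}v+O(|\tU_x||W|),\\
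\Big(\frac{w_3}\theta\Big)_x=\frac{\tth w_{3x}-w_3\tth_x}{\theta^2},\qquad
|\pi u_x-\tpi\tu_x|\le C\big(w_{2x}^2+|\tU_x||w_{2x}|+|\tU_x|^2|W|\big).
\end{gather*}
Young's inequality, \eqref{der} and $m\le C\delta^2$ give
\[
\mathcal J\le-\frac78\cD[W]+C\Lambda^2\delta^2(\cG_++\cG_-)+\cR .
\]
We now divide the diffusion between the two fronts, as in \cite{HKK}. Since
\[
\chi_\pm^2w_x^2\ge\frac{99}{100}|(\chi_\pm w)_x|^2-\frac{C}{t^2}w^2
\]
for any function $w$, we conclude that
\begin{equation}\label{J}
\mathcal J\le-\frac1{16}\cD[W]+\sum_\pm\Big(-\frac45\cD[W^\pm]+C\Lambda^2\delta^2\cG_\pm\Big)+\cR .
\end{equation}

\subsection{Estimate of the main part}
We treat one front. Let $V=(V_1,V_2,V_3)$ be $W^\pm$, viewed as a function of $\xi=\xi_\pm$, and drop the index $\pm$ from $\cG,\mathcal H,Y,Y^0,X$. Put
\[
\cG^\parallel=\int(n_s+n_r)V_2^2\,d\xi,\qquad \cG^\perp=\int m\,Q^\perp(V)\,d\xi .
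\]

\begin{lemma}\label{lem:coercive}
For every $V\in H^1(\R;\R^3)$, with $Y^0=\int(n_r-n_s)V_2\,d\xi$,
\begin{gather}
\Gamma\int(n_s-n_r)V_2^2\,d\xi-\frac34\cD[V]-\frac M\delta|Y^0|^2\le-\frac\Gamma8\cG^\parallel+C\cG^\perp,\label{co1}\\
\int e|V|^2d\xi\le C\eta\big(\cG^\parallel+\cD[V]\big)+C\cG^\perp,\qquad
\int m|V|^2d\xi\le C\big(\cG^\parallel+\cG^\perp+\cD[V]\big).\label{co2}
\end{gather}
\end{lemma}

\begin{proof}
Let $y=\frac12(1+\tanh(ds))$. Then $y_\xi=2\alpha d\delta\,y(1-y)$ and $n_s=2d\delta\,y_\xi$. Apply Lemma \ref{lem:poin} to $V_2$ and $V_3$ as functions of $y$:
\[
\cD[V]\ge4\alpha d\delta\,(\mu\Var V_2+\kappa\Var V_3).
\]
We have $\Var V_3\ge\frac9{10}\beta^2\Var V_2-C\int_0^1(V_3-\beta V_2)^2dy$ and $\alpha(\mu+\kappa\beta^2)=\Gamma$. Hence
\begin{equation}\label{var}
\frac34\cD[V]\ge\frac{27}{20}\,\Gamma(2d\delta)\Var V_2-C\cG^\perp .
\end{equation}
Define
\[
\mu_s=\frac1{2d\delta}\int n_sV_2\,d\xi,\qquad \mu_r=\frac1{2d\delta}\int n_rV_2\,d\xi,\qquad
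I=\frac1{2d\delta}\int n_rV_2^2\,d\xi .
\]
Then $Y^0=2d\delta(\mu_r-\mu_s)$ and $\int n_sV_2^2=2d\delta(\Var V_2+\mu_s^2)$. Lemma \ref{lem:profile}(a) and the Cauchy--Schwarz inequality give $\mu_r^2\le\frac35I$. Thus
\[
\mu_s^2\le\frac54\mu_r^2+5(\mu_r-\mu_s)^2\le\frac34I+5(\mu_r-\mu_s)^2 .
\]
Multiplying by $\frac76$, we find $\mu_s^2-I\le-\frac16\mu_s^2-\frac18I+6(\mu_r-\mu_s)^2$. With \eqref{var}, this gives
\[
\Gamma\int(n_s-n_r)V_2^2-\frac34\cD[V]
\le-\frac\Gamma8(2d\delta)\big(\Var V_2+\mu_s^2+I\big)+\frac{3\Gamma}{d\delta}|Y^0|^2+C\cG^\perp .
\]
Since $M=3\Gamma$ and $d\ge1$, \eqref{co1} follows.

Next, average the inequality $V_2(\xi)^2\le2V_2(\xi')^2+2|\xi-\xi'|\,\|V_2'\|^2$ in $\xi'$ against $n_s/(2d\delta)$. This gives
\[
V_2(\xi)^2\le\frac C\delta\big(\cG^\parallel+(1+|s|)\cD[V]\big).
\]
Now \eqref{co2} follows from Lemma \ref{lem:profile}(a) and $|V|^2\le C(V_2^2+Q^\perp(V))$.
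\end{proof}

By Lemma \ref{lem:profile}(b), the argument of $\cB$ in $\mathcal H$ equals $(u^D)'(1,1-\gamma,1)+O(\delta m)$. So \eqref{flux}--\eqref{dir} give
\begin{equation}\label{Hest}
\mathcal H\le-\Lambda\cG^\perp+\Gamma\int(n_s-n_r)V_2^2+C\int e|V|^2+C\sqrt{\cG\,\cG^\perp}+C\Lambda\delta\,\cG+\cR .
\end{equation}
In the same way, since $|W|\le\delta^2$, we have $Y=2Y^0+Y^1$ with
\[
|Y^1|\le C\int\big(m\sqrt{Q^\perp(V)}+e|V|+\Lambda\delta\,m|V|\big)d\xi+C_*t^{-3/2}.
\]
We use $\int m\le C\delta$, the Cauchy--Schwarz inequality and \eqref{shift}:
\begin{equation}\label{Yest}
\begin{aligned}
\dot XY&\le-\frac{3M}{2\delta}|Y^0|^2+\frac M{2\delta}|Y^1|^2\\
&\le-\frac M\delta|Y^0|^2-\frac\delta{2M}|\dot X|^2+C\Big(\cG^\perp+\int e|V|^2+\Lambda^2\delta^2\cG\Big)+\cR .
\end{aligned}
\end{equation}
Add \eqref{Hest}, \eqref{Yest} and the share of this front in \eqref{J}. By Lemma \ref{lem:coercive}, the sum is at most
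\[
-\Big(\frac\Gamma8-C\eta\Big)\cG^\parallel-\Big(\frac1{20}-C\eta\Big)\cD[V]-(\Lambda-C)\cG^\perp
-\frac\delta{2M}|\dot X|^2+C\sqrt{\cG\,\cG^\perp}+C\Lambda\delta\,\cG+\cR .
\]
Use Young's inequality and the second bound in \eqref{co2}. Fix $\Lambda$ large, and then take $\delta_0$ small. Returning to \eqref{dec}, we obtain a constant $c_0>0$, independent of $\delta,k,E_a,u_p$, such that
\begin{equation}\label{fluid}
\frac d{dt}\int_\R aH\,dx+\frac1{16}\cD[W]+c_0\sum_\pm\big(\cG_\pm+\delta|\dot X_\pm|^2\big)\le\mathcal I+\cR .
\end{equation}

\subsection{Estimate of the reaction terms}
We work in $\Omega_+$ and omit the index $+$; the region $\Omega_-$ is symmetric. There
\begin{equation}\label{zeta}
r-\tr=k\varphi(\theta)\zeta+h,\qquad \zeta_t=-k\varphi(\theta)\zeta-h+\dot X(z^D)',\qquad
h=k\big(\varphi(\theta)-\varphi(\theta^D)\big)z^D .
\end{equation}
Let $\vartheta=\theta-\theta^D$. By \eqref{der}, $|\vartheta|\le|w_3|+C_*/t\le2\delta^2$, and $\int_{\Omega_+}m\vartheta^2\le2\cG+C_*t^{-2}$. Lemma \ref{lem:profile}(c) and \eqref{rate} show the following.
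\begin{itemize}
\item If $s\ge L$, then $\varphi(\theta)=\varphi(\theta^D)=0$.
\item If $|s|\le L$, then $\varphi(\theta),\varphi(\theta^D)\le1+CE$, and their difference is at most $C|\vartheta|/\delta$.
\item If $s\le-L$, then both values are $1+O(E)$, and their difference is at most $CE|\vartheta|/\delta$.
\end{itemize}
Since $k=\sigma\alpha\delta K$, we get
\begin{equation}\label{h}
|h|\le CK\big(\one_{\{|s|\le L\}}+Ez^D\one_{\{s\le-L\}}\big)|\vartheta| .
\end{equation}
Lemma \ref{lem:profile}(c), including \eqref{source}, then gives
\begin{equation}\label{h2}
|h|\le C\frac{K+E}{\delta^2}\,m|\vartheta|,\qquad \frac{h^2}{kz^D}\le C\frac{K+E}{\delta^3}\,m\vartheta^2 .
\end{equation}

\noindent$\bullet$ \textbf{(Estimate of $\mathcal I$):} Recall that $q\le C\delta^2$. By \eqref{source}, $\delta kz^D\le Cm$ for $s\le L$, so
\[
q\int_{\Omega_+}k\varphi(\theta)|w_3||\zeta|\,dx
\le C\Big(\delta k\int_{\Omega_+\cap\{s\le L\}}z^Dw_3^2\,dx\Big)^{1/2}\cZ^{1/2}\le C\sqrt{\cG\cZ}.
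\]
We use \eqref{h2} for the term with $h$, and $|w_3|\le\delta^2$ in the core. This gives
\begin{equation}\label{I}
\mathcal I\le C\sum_\pm\Big(\sqrt{\cG_\pm\cZ_\pm}+(K+E)\cG_\pm\Big)+C\delta^4\int_{\Omega_0}r\,dx+\cR .
\end{equation}

\noindent$\bullet$ \textbf{(The fuel in the outer regions):} Let $b(\xi)=e^{2K\bar s}/z^D(\xi)$, where $\bar s=\min\{L,\max\{-L,s\}\}$. Then $\frac12\le bz^D\le2$. As $\sigma(z^D)'=k\varphi(\theta^D)z^D$,
\[
\frac{\partial_t\,b(\xi_+)}{b(\xi_+)}=k\Big(1+\frac{\dot X}\sigma\Big)\big(\varphi(\theta^D)-2\cdot\one_{\{|s|<L\}}\big).
\]
By \eqref{Xbound} and the three cases above, $b_t/b-2k\varphi(\theta)\le-\frac k2\one_{\{s\le L\}}$. Both $h$ and $(z^D)'$ vanish for $s\ge L$. Hence \eqref{zeta} gives
\[
(b\zeta^2)_t+\frac k4b\zeta^2\one_{\{s\le L\}}\le\frac Ck\,\frac{h^2+|\dot X|^2|(z^D)'|^2}{z^D}.
\]
We integrate over $\Omega_+$, and use \eqref{h2} and $\int|(z^D)'|^2/z^D\le Ck$. With the boundary term $\beta_\pm=\dot x_c\,b\zeta_\pm^2|_{x=\pm x_c}\ge0$, the result is
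\begin{equation}\label{outer}
\delta^3\frac d{dt}\int_{\Omega_\pm}b\zeta_\pm^2\,dx+\delta^3\beta_\pm+\frac18\cZ_\pm
\le C(K+E)\cG_\pm+C\delta^3|\dot X_\pm|^2+\cR .
\end{equation}

\noindent$\bullet$ \textbf{(The fuel in the core):} At $x=\pm x_c$ we have $\xi_\pm\le-\sqrt t/2$, so $z^D\le C_*t^{-2}$ by Lemma \ref{lem:profile}(d). Also $z\le2z^D+\zeta_\pm^2/z^D$ there. Therefore
\begin{equation}\label{core}
\frac d{dt}\int_{\Omega_0}z\,dx+\int_{\Omega_0}r\,dx=\dot x_c\sum_\pm z(t,\pm x_c)\le2(\beta_++\beta_-)+\cR .
\end{equation}

\subsection{Proof of Lemma \ref{lem:L2}}
For a constant $A\ge2$, set
\[
\cE=\int_\R aH\,dx+A\delta^3\sum_\pm\int_{\Omega_\pm}b\zeta_\pm^2\,dx+\delta^3\int_{\Omega_0}z\,dx .
\]
Add \eqref{fluid}, $A$ times \eqref{outer} and $\delta^3$ times \eqref{core}. The terms $\beta_\pm$ then have a favorable sign. In \eqref{I}, use $C\sqrt{\cG_\pm\cZ_\pm}\le\frac{c_0}4\cG_\pm+C\cZ_\pm$, and fix $A$ so that this multiple of $\cZ_\pm$ is at most $\frac A{16}\cZ_\pm$. The remaining terms on the right are
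\[
CA(K+E)\cG_\pm,\qquad CA\delta^3|\dot X_\pm|^2,\qquad C\delta^4\int_{\Omega_0}r\,dx,\qquad \cR .
\]
The first three are absorbed on the left if $\delta_0$ is small. This proves the differential inequality. The two bounds on $\cE$ follow from its definition and \eqref{close}. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:5}

In this section the constants need not be uniform in $\delta$ and $k$. From \eqref{g}--\eqref{sep}, \eqref{zeta}, \eqref{h2} and the bound $r^2\le C_*r$ in the core, we have
\begin{equation}\label{errors}
\|g\|^2+\|g_{1x}\|^2+\big\|(|\tU_x|+|\tU_{xx}|)W\big\|^2+\|r-\tr\|^2\le C_*(\cS+t^{-2}).
\end{equation}

\subsection{First-order estimate for the specific volume}
We use Kanel's quantity $\ell=(\log(v/\tv))_x$ \cite{Ka}. Since $\mu(\log(v/\tv))_t=\pi-\tpi-\mu g_1/\tv$, the momentum equation in \eqref{pert} becomes
\[
(\mu\ell-w_2)_t=(p-\tp)_x+g_2-\mu(g_1/\tv)_x .
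\]
Here $(p-\tp)_x=-p\ell+w_{3x}/v+O(|\tU_x||W|)$. Multiply by $\ell$ and integrate by parts in $\int\ell_tw_2$:
\begin{align*}
\frac d{dt}\int_\R\Big(\frac\mu2\ell^2-\ell w_2\Big)dx
&=\int_\R\ell\Big[(p-\tp)_x+g_2-\mu\Big(\frac{g_1}{\tv}\Big)_x\Big]dx
+\int_\R\Big(\frac{\pi-\tpi}\mu-\frac{g_1}{\tv}\Big)w_{2x}\,dx\\
&\le-\frac12\|\ell\|^2+C_*(\cS+t^{-2}).
\end{align*}
We also have $w_{1x}=v\ell+\tv_xw_1/\tv$. Integrating in time, we get
\begin{equation}\label{first}
\sup_{[t_0,T]}\|w_{1x}\|^2+\int_{t_0}^T\|W_x\|^2dt
\le C_*\Big(\|W(t_0)\|_{H^1}^2+\sup_{[t_0,T]}\|W\|^2+\int_{t_0}^T(\cS+t^{-2})\,dt\Big).
\end{equation}

\subsection{First-order estimate for the velocity and the temperature}
Write the last two equations of \eqref{pert} as
\[
w_{2t}-\frac\mu vw_{2xx}=F_2,\qquad c_vw_{3t}-\frac\kappa vw_{3xx}=F_3 .
\]
With $W'=(w_2,w_3)$, the right-hand sides satisfy
\[
|F_2|+|F_3|\le C_*\big(|W_x|+|W_x||W'_x|+(|\tU_x|+|\tU_{xx}|)|W|+|g|+|r-\tr|\big).
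\]
By \eqref{boot}, $\||W_x||W'_x|\|^2\le2\|W'_x\|\|W'_{xx}\|$. So \eqref{errors} gives
\[
\|F_2\|^2+\|F_3\|^2\le C_*\big(\|W_x\|^2+\|W'_x\|\|W'_{xx}\|+\cS+t^{-2}\big).
\]
Multiply the two equations by $-w_{2xx}$ and $-w_{3xx}$, and apply Young's inequality. We bound $W'_t$ by the equations themselves. This yields
\begin{equation}\label{second}
\frac d{dt}\big(\|w_{2x}\|^2+c_v\|w_{3x}\|^2\big)+\frac1{C_*}\big(\|W'_{xx}\|^2+\|W'_t\|^2\big)
\le C_*\big(\|W_x\|^2+\cS+t^{-2}\big).
\end{equation}

\subsection{Conclusion}
Let $\mathcal N$ be the left-hand side of \eqref{apriori}. Lemma \ref{lem:L2}, \eqref{first} and \eqref{second} give
\[
\mathcal N\le C_*\Big(\e^2+t_0^{-1/2}+\int_{t_0}^T\frac{\log t}t\|W\|_{L^\infty}dt\Big).
\]
We treat the last integral as Matsumura and Nishihara \cite{MN} do for rarefaction waves. Since $\|W\|_{L^\infty}\le C\|W_x\|^{1/2}$, H\"older's inequality bounds it by
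\[
C\Big(\int_{t_0}^\infty\Big(\frac{\log t}t\Big)^{4/3}dt\Big)^{3/4}\mathcal N^{1/4}\le Ct_0^{-1/5}\mathcal N^{1/4}.
\]
Young's inequality then gives $\mathcal N\le C_*(\e^2+t_0^{-4/15})$, which implies \eqref{apriori}. \qed

\appendix

\section{Proof of Lemma \ref{lem:profile}}\label{app:A}

We omit the superscript $D$. The construction uses a slow manifold, as in \cite{GS}. We give the details because we need estimates that are uniform in the parameters.

\emph{Step 1: The profile equations.} Integrating the conservation laws for volume, momentum and total energy from $+\infty$, we find that a traveling wave is a solution of
\begin{equation}\label{ode}
\begin{gathered}
v=1-\frac u\sigma,\qquad \theta=1+\Big(\sigma-\frac1\sigma\Big)u-u^2+\mu u',\qquad \sigma z'=k\varphi(\theta)z,\\
\kappa\theta'=-\sigma v\Big[c_v(\theta-1)-\frac u\sigma-\frac{u^2}2-q(1-z)\Big].
\end{gathered}
\end{equation}
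Eliminate $\theta$ from the last equation and use \eqref{RH}:
\[
\kappa\mu u''+\Big[\kappa\Big(\sigma-\frac1\sigma-2u\Big)+\sigma c_v\mu v\Big]u'
=\sigma c_v\Gamma v\big[u^2-2d\delta u+\delta^2(1-z)\big].
\]
Put $u=\delta V(s)$, and let a dot denote $d/ds$. Then
\begin{equation}\label{scaled}
\dot V=P,\qquad \delta A\dot P=F-BP,\qquad \dot z=K\varphi z,\qquad F=V(V-2d)+1-z .
\end{equation}
Here $A>0$ and $B$ are smooth functions of $(\delta,d,V)$, and $B=1$ at $\delta=0$ by the choice of $\alpha$. The scaled temperature $\Theta=(\theta-1)/(\beta\delta)$ is a smooth function of $(\delta,d,V,P)$ that equals $V$ at $\delta=0$. Finally, $\varphi=\Phi(\Theta)\exp\big(E\Theta/(1+\beta\delta\Theta)\big)$.

\emph{Step 2: The slow manifold.} Regard $(V,z,d,K,E)$ as slow variables in a compact box whose interior contains $[0,2N+1]\times[0,1]\times[1,N]\times[0,1]^2$. At $\delta=0$, the zeros of the fast equation form the graph $P=F$, which is normally hyperbolic because $\partial_P(F-BP)=-1$. In this situation Fenichel's theorem \cite{Fe}, \cite[Theorems 1 and 2]{Jon} provides, for small $\delta$, a locally invariant graph $P=G$. The function $G$ is of class $C^3$ in the slow variables and $\delta$, and $G=F$ at $\delta=0$. In particular,
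\[
G_V=2(V-d)+O(\delta),\qquad G_z=-1+O(\delta).
\]
Invariance means that $\delta A(G_VG+G_zK\varphi z)=F-BG$. Hence
\begin{equation}\label{G}
G=(1+O(\delta))\big[V(V-2d)+1-z+O(\delta K)\varphi z\big].
\end{equation}
Every solution of $\dot V=G$, $\dot z=K\varphi z$ in the box gives a solution of \eqref{scaled}. Along it,
\begin{equation}\label{P}
\dot P=G_VP+G_zK\varphi z,\qquad |\dot P|+|\ddot P|\le C(|P|+K\varphi z).
\end{equation}

\emph{Step 3: The orbit.} Let $V_0=d(1-\tanh(ds))$, which solves $\dot V_0=V_0(V_0-2d)$. Define $s_1$ by $V_0(s_1)=\iota_1/2$, and take the solution with $V(s_1)=\iota_1/2$, $z(s_1)=1$. For $s\ge s_1$ we have $\varphi=0$ and $z=1$, and by \eqref{G} both $V$ and $P$ tend to $0$ at a uniform exponential rate. As $\delta+K\to0$, the triple $(V,P,z)$ converges to $(V_0,\dot V_0,1)$ on compact sets, uniformly in $d$ and $E$.

Put $V_b=d+\sqrt{d^2-1}<2d$. Fix $L\ge1$ so that $L\ge s_1$ and $V_0(-L)>\max\{V_b,3d/2\}$ for all $d\in[1,N]$. For small $\delta_0$ we then have $V(-L)>\max\{V_b,3d/2\}$, $z(-L)\ge\frac12$, and $P<0$ on $[-L,\infty)$.

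By \eqref{G}, $G<0$ at $V=V_b$ when $z>0$, and $G>0$ at $V=2d+1$. So the solution exists for all $s\le-L$ and satisfies $V_b<V<2d+1$. There $\Theta\ge1-C\delta>\iota_2$, hence $\varphi=1+O(E)$, and $z$ decays exponentially as $s\to-\infty$ at a rate between $K/2$ and $2K$.

\emph{Step 4: The sign of $P$.} Let $\tau=-s\ge L$. As long as $P<0$, we have $V\ge3d/2$ and thus $G_V\ge\frac12$. Also $z\ge\frac12e^{-(\tau-L)/4}$. By \eqref{P},
\[
\frac{d|P|}{d\tau}\le-\frac12|P|-cKe^{-(\tau-L)/4}.
\]
It follows that $|P|\le Ce^{-\tau/2}$, and that $P$ vanishes at a first point $\tau_*\le C\log(1/K)$. At every zero of $P$ with $\tau\ge L$ we have $dP/d\tau>0$, so $P>0$ for all $\tau>\tau_*$. There $dP/d\tau\ge-CP+cKz$, and $z$ decreases in $\tau$. Therefore
\begin{equation}\label{lower}
P\ge cKz\qquad\text{for }\tau\ge\tau_*+1 .
\end{equation}
Since $V$ is monotone for $\tau>\tau_*$, it converges as $\tau\to\infty$, and by \eqref{G} the limit is $V_b$. This proves \eqref{ends}. At $\tau_*$, \eqref{G} gives $V\le2d+C\delta$. With $P_\pm=\max\{\pm P,0\}$, we conclude that
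\begin{equation}\label{mass}
\int P_+\,ds\le2d-V_b+C\delta\le d+C\delta .
\end{equation}

\emph{Step 5: The estimates.} Define
\[
n_r=\alpha\delta^2P_+,\qquad
e=\alpha\delta^2\Big(\big|P_--d^2\sech^2(ds)\big|+K\one_{[-\tau_*-1,\,L]}(s)\Big).
\]
We have shown that $P_-\le Ce^{-c|s|}$, that $P_--d^2\sech^2(ds)\to0$ locally uniformly, and that $K\tau_*^2\to0$. Together with \eqref{mass}, this gives (a). Step 3 and \eqref{lower} give (c). In particular $\delta^2(|P|+K\varphi z)\le Cm$, so \eqref{P} yields $|u''|\le C\delta m$ and $|u'''|\le C\delta^2m$. Now (b) follows from the first line of \eqref{ode}.

For (d), let $V_1=V-V_b>0$. By \eqref{G}, for $\tau\ge L$,
\[
\frac{dV_1}{d\tau}=-P=-(1+O(\delta))\Big[V_1\big(V_1+2\sqrt{d^2-1}\big)-(1+O(\delta K))z\Big],
\qquad z\le Ce^{-K\tau/2}.
\]
If $d>1$, then $V_1$ and $P$ decay exponentially. If $d=1$, then $C_*/\tau$ is a supersolution for large $C_*$. Hence $V_1\le C_*/\tau$ and $|P|\le C(V_1^2+z)\le C_*/\tau^2$. This proves (d). \qed

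\section{Proof of Lemma \ref{lem:inter}}\label{app:B}

\emph{Step 1: The Taylor wave.} Suppose $u_p<\delta$. By \eqref{fan},
\[
\omega_x=t^{-1}\big[\Sigma_1'(\varsigma)-\Sigma_2'(\varsigma-\omega_0\sqrt t)\big]\ge0,
\]
because $0\le\Sigma_2'\le1$ and the second term vanishes unless $\varsigma\ge2$. We have $\omega=0$ for $x\ge x_c(t)$, and $\omega=-\omega_0$ for $x\le(\sigma-\omega_0)t-\sqrt t$. Outside the two corner zones $\{0\le\varsigma\le2\}$ and $\{|\varsigma-\omega_0\sqrt t|\le1\}$, the wave $\widetilde R$ coincides with the centered rarefaction, so $\rho=\omega_{xx}=0$ there.

The corner zones have length $2\sqrt t$. In the first one, $\omega$ equals $t^{-1/2}$ times a smooth function of $(x-\sigma t)/\sqrt t$. In the second, $\omega+\omega_0$ equals $t^{-1/2}$ times a smooth function of $(x-(\sigma-\omega_0)t)/\sqrt t$. In both zones, therefore,
\[
|\widetilde R-R|\le Ct^{-1/2},\qquad |\rho|+|\omega_{xx}|\le Ct^{-3/2},\qquad |\rho_x|\le Ct^{-2}.
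\]
Everywhere, $|\widetilde R_x|+|R_x|\le C/t$ and $|\widetilde R-U_b|\le C|x-\sigma t|/t$. This proves \eqref{close} and the bound on $\rho$.

The first equation of \eqref{NS} is linear. So $f_1$ is the sum of $\rho\,dv^R/d\omega$ and its mirror image, and the bound on $\partial_xf_1$ follows.

\emph{Step 2: The interactions.} By symmetry it suffices to consider $x\ge0$. There
\[
\tU=U^D(\xi_+)+(\widetilde R-U_b)-(0,u_p,0)+\widehat U,\qquad \widehat U=\cP\big(U^D(\xi_-)-U_b\big).
\]
Since $\xi_-\le-c(t+x)$, Lemma \ref{lem:profile}(b),(d) gives
\[
|\widehat U|\le\frac{C_*}{t+x},\qquad |\widehat U_x|+|\widehat U_{xx}|\le\frac{C_*}{(t+x)^2}.
\]
This proves \eqref{der}. The bounds \eqref{sep} follow from Lemma \ref{lem:profile}(d), because $\xi_\pm\le-\sigma t/4$ where $\pm x\le\sigma t/2$.

The terms of $g$ that contain $\dot X_\pm$ are those displayed in \eqref{g}. The profile solves \eqref{NS}, and $\widetilde R$ solves the Euler equations up to $O(|\rho|)$. Hence, with the profile evaluated at $\xi_+$,
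\begin{align*}
|f|\le C\Big[&|\rho|+|\widetilde R_{xx}|+|\widetilde R_x|^2
+|\widetilde R-U_b|\,m_++\big(|U^D-U_b|+m_+\big)|\widetilde R_x|\\
&+|\widehat U|\big(m_++|\widetilde R_x|\big)+|\widehat U_x|+|\widehat U_{xx}|+r^D\one_{\{x<x_c\}}\Big].
\end{align*}
By Step 1, the first three terms are at most $C_*/t$ in $L^1$ and in $L^2$. The next two are supported in $\sqrt t\le\sigma t-x\le\sigma t$. There $|\xi_+|\ge(\sigma t-x)/2$, so they are bounded by
\[
\frac{C_*}{t\,(\sigma t-x)} .
\]
On this interval, that function has $L^1$ norm at most $C_*t^{-1}\log t$ and $L^2$ norm at most $C_*t^{-5/4}$. The terms with $\widehat U$ are at most $C_*/t$ in both norms. The last term is exponentially small in $\sqrt t$ in both norms, by Lemma \ref{lem:profile}(d). This proves \eqref{f}. \qed

\end{document}
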